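\documentclass[letterpaper,12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Optimal Confidence: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When should an organization want an employee to misread his own information? \citet{espitia} shows that the answer depends on how the expected conflict of interest varies with the employee's signal. A constant conflict calls for calibration. If the variation is small, a decreasing conflict calls for overconfidence and an increasing one for underconfidence. I give a short proof of this characterization. After each signal, probability is moved between the lowest and the highest state until the employee takes the desired action. This one adjustment yields all the cases and makes the meaning of ``small'' explicit. Separately, I show that smallness can be dropped when posteriors are ordered by first-order stochastic dominance, but not when only their means are ordered.
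\end{abstract}

\section{Introduction}

Managers often trust their own forecasts more than the evidence warrants \citep{bendavid}, a bias known as overprecision \citep{moore}. Can a firm gain from hiring such a manager on purpose? \citet{espitia} studies this question as a problem of \textit{belief design}. A principal chooses the joint distribution of states and signals that her agent believes in, holding both marginals fixed. The main result, Propositions 1--3 of that paper, says when the best choice is well-calibrated, overconfident, or underconfident.

The original proof treats the three propositions separately. For the third, it rewrites beliefs as matrices of elementary transformations, derives first-order conditions, and solves the resulting recursion. It then proposes a family of solutions indexed by a simplex and bounds their entries to establish feasibility.

I show that these steps can be avoided. The principal cares about beliefs only through the actions they induce, and an action can be adjusted using just two states. To raise it, move probability from the lowest state to the highest. To lower it, do the reverse. The desired adjustments average to zero, so the marginals are preserved. Each posterior distribution function shifts by a constant, so the concordance comparison reduces to the sign of one partial sum. A small step in this direction proves the result on calibration, and the full step proves the result on over- and underconfidence. In the binary model there is no other direction.

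The whole proof is in Appendix~\ref{app:proofs} and relies on no outside result. Section~\ref{sec:large} adds a result on large conflicts, which that proof does not use.

\textbf{Related literature.}
The model, Propositions~\ref{prop:binary}--\ref{prop:general}, and the payoff decomposition behind equation~\eqref{eq:loss} are due to \citet{espitia}.\footnote{An earlier version circulated in 2024 as CRC TR 224 Discussion Paper 521. I do not revisit that paper's extensions to transfers, centralization, and truth-or-noise signals.} The optimal belief used below also belongs to the family constructed there: it corresponds to weights $\phi_k$ proportional to $y(\theta_{k+1})-y(\theta_k)$. What I add is that, for these weights, all interior states drop out. The belief can then be written down and checked directly, and it delivers the other two propositions as well.

The link between concordance and marginal-preserving shifts of mass goes back to \citet{epstein} and \citet{tchen}. Perturbing a joint distribution by a product of two mean-zero functions is the device of \citet{sarmanov}. The underconfidence half of Proposition~\ref{prop:large} adapts the pairwise transfers of \citet{hlp}. It rests on the known fact that garbling stochastically ordered posteriors lowers concordance \citep[see][]{siburg}.

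\section{Model}

\textbf{Players and actions.}
The state $\theta$ lies in $\Theta=\{\theta_1<\cdots<\theta_n\}\subset\R$, where $n\geq2$. An agent (\textit{he}) takes an action $x\in\R$. His payoff is $-(x-y(\theta))^2$, with $y$ strictly increasing, and that of the principal (\textit{she}) is $-(x-\theta)^2$. The \textit{conflict of interest} is $c(\theta):=y(\theta)-\theta$. Tildes mark random variables.

\textbf{Information.}
The agent sees a signal in $S=\{s_1<\cdots<s_m\}$, where $m\geq2$. The true distribution $f$ on $\Theta\times S$ has full support and marginals $f_\Theta$ and $f_S$. The posterior mean $\mu(s):=\E_f[\tilde\theta|s]$ is strictly increasing in $s$.

\textbf{Belief design.}
Let $\mathcal G$ be the set of distributions on $\Theta\times S$ with the same marginals as $f$. The principal first picks a belief $g\in\mathcal G$. The state and signal are then drawn from $f$. The agent updates according to $g$ and therefore takes the action $a_g(s):=\E_g[y(\tilde\theta)|s]$. An agent is \textit{optimal} if his belief maximizes
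\[
U(g):=-\E_f[(a_g(\tilde s)-\tilde\theta)^2]\quad\text{over }\mathcal G.
\]

\section{Definitions}

Confidence is measured by how strongly the agent associates high signals with high states.

\begin{definition}[Concordance Order]
For $g,g'\in\mathcal G$, write $g\succeq g'$ if
\[
\sum_{i\leq k}\sum_{j\leq l}\bigl[g(\theta_i,s_j)-g'(\theta_i,s_j)\bigr]\geq0\quad\text{for all }k\leq n\text{ and }l\leq m.
\]
\end{definition}

The agent with belief $f$ is \textit{well-calibrated}. An agent with belief $g\neq f$ is \textit{overconfident} if $g\succeq f$ and \textit{underconfident} if $f\succeq g$. An agent \textit{acts as} an overconfident (underconfident) agent if some overconfident (underconfident) belief in $\mathcal G$ induces the same action as his after every signal.

\section{Analysis}

Let $\bar c:=\E_f[c(\tilde\theta)]$, and define the \textit{desired adjustment} and the \textit{ideal action} by
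\[
d(s):=\bar c-\E_f[c(\tilde\theta)|s],\qquad a^*(s):=a_f(s)+d(s)=\mu(s)+\bar c.
\]
Note that $\E_f[d(\tilde s)]=0$. The names are justified by the identity
\begin{equation}\label{eq:loss}
U(g)=\bar U-\E_f[(a_g(\tilde s)-a^*(\tilde s))^2]\qquad\text{for all }g\in\mathcal G,
\end{equation}
where $\bar U:=-\bar c^2-\E_f[(\mu(\tilde s)-\tilde\theta)^2]$ does not depend on $g$.

Moving a unit of probability from $\theta_1$ to $\theta_n$ raises the action by $L:=y(\theta_n)-y(\theta_1)>0$. Accordingly, for $\lambda\in\R$, set
\begin{equation}\label{eq:belief}
g_\lambda(\theta_1|s):=f(\theta_1|s)-\frac{\lambda d(s)}{L},\qquad
g_\lambda(\theta_n|s):=f(\theta_n|s)+\frac{\lambda d(s)}{L}.
\end{equation}
Keep $g_\lambda(\theta|s):=f(\theta|s)$ at all other states, and let $g_\lambda(\theta,s):=f_S(s)g_\lambda(\theta|s)$. Plainly, $g_\lambda$ is nonnegative whenever $|\lambda d(s)|\leq\bar\alpha$ for all $s$, where
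\[
\bar\alpha:=qL>0,\qquad q:=\min_{s\in S}\min\{f(\theta_1|s),f(\theta_n|s)\}.
\]

\begin{lemma}\label{lem}
Identity \eqref{eq:loss} holds. Moreover, if $g_\lambda$ is nonnegative, then
\begin{enumerate}
\item[(i)] $g_\lambda\in\mathcal G$ and $U(g_\lambda)=\bar U-(1-\lambda)^2\,\E_f[d(\tilde s)^2]$;
\item[(ii)] for $\lambda>0$, $g_\lambda$ is overconfident if $d$ is strictly increasing, and underconfident if $d$ is strictly decreasing.
\end{enumerate}
\end{lemma}

The three propositions follow by choosing $\lambda$. They are numbered as in \citet{espitia}.

\subsection{Binary states and signals}

With two states and two signals, the principal takes $\lambda$ as close to one as feasibility allows.

\begin{proposition}\label{prop:binary}
Let $n=m=2$. There is a unique optimal agent. He is well-calibrated, overconfident, or underconfident if and only if $\theta_2-\theta_1$ is, respectively, equal to, greater than, or less than $y(\theta_2)-y(\theta_1)$.
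\end{proposition}

\subsection{General case}

For any $n$ and $m$, a small positive $\lambda$ is feasible. It improves on calibration unless there is nothing to adjust.

\begin{proposition}\label{prop:calibrated}
The well-calibrated agent is optimal if and only if $\E_f[c(\tilde\theta)|s]$ is constant in $s$.
\end{proposition}

When the desired adjustments are small, $\lambda=1$ is feasible and attains the upper bound $\bar U$.

\begin{proposition}\label{prop:general}
Suppose that $|\E_f[c(\tilde\theta)|s]-\E_f[c(\tilde\theta)]|\leq\bar\alpha$ for all $s$.
\begin{itemize}
\item If $a_f(s')-a_f(s)<\mu(s')-\mu(s)$ for all $s'>s$, then some optimal agent is overconfident, and every optimal agent acts as an overconfident agent.
\item If $a_f(s')-a_f(s)>\mu(s')-\mu(s)$ for all $s'>s$, then some optimal agent is underconfident, and every optimal agent acts as an underconfident agent.
\end{itemize}
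\end{proposition}

The original statement asserts only that some positive threshold exists. Here it is explicit. Appendix~\ref{app:threshold} shows that it can be chosen independently of $y$, and that the same argument covers every threshold obtainable from the estimates in the original proof.

\section{Large Conflicts}\label{sec:large}

Is a threshold needed at all? Say that a belief has \textit{ordered posteriors} if $\Pr[\tilde\theta\leq\theta_k|s]$ is weakly decreasing in $s$ for every $k$. This is a natural way to formalize the idea that high signals are evidence of high states.

\begin{proposition}\label{prop:large}
If $f$ has ordered posteriors, then both implications in Proposition~\ref{prop:general} hold with no bound on $|\E_f[c(\tilde\theta)|s]-\E_f[c(\tilde\theta)]|$.
\end{proposition}

The proof is in Appendix~\ref{app:large}. The next example shows that ordered means are not enough.

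Let $\Theta=\{0,12,32\}$, with $y$ taking the values $0,10,20$. Three equally likely signals have posteriors
\[
(0.80,\,0.05,\,0.15),\qquad(0.15,\,0.80,\,0.05),\qquad(0.05,\,0.15,\,0.80).
\]
Then $\mu=(5.4,\,11.2,\,27.4)$ and $a_f=(3.5,\,9,\,17.5)$, so the inequalities in the first implication hold. Feasible actions sum to $30$ and satisfy $a(s_3)\leq20$. Under these two constraints, the principal's best profile is $(2.1,\,7.9,\,20)$. Exactly one belief in $\mathcal G$ induces it, the one with posteriors $(0.79,\,0.21,\,0)$, $(0.21,\,0.79,\,0)$, and $(0,0,1)$. Since $0.79<0.80$, the concordance inequality fails at $k=l=1$. The optimal agent therefore does not act as an overconfident agent.

\section{Conclusions}

The characterization of optimal confidence rests on one adjustment to the probabilities of the two extreme states. Its size in the action space is the deviation of the expected conflict from its mean. Whether it increases or decreases with the signal determines whether the agent is overconfident or underconfident. The smallness condition only keeps the two probabilities nonnegative, and with ordered posteriors the conclusion survives without it.

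\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem}]
Write
\[
a_g(s)-\theta=[a_g(s)-a^*(s)]+\bar c+[\mu(s)-\theta].
\]
The first term has mean zero under $f$: since $g$ has the marginals of $f$, both $a_g$ and $a^*$ average to $\E_f[y(\tilde\theta)]$. The last term has mean zero given $s$. The three terms are thus pairwise orthogonal, which gives \eqref{eq:loss}.

(i) The two changes in \eqref{eq:belief} cancel for each $s$, and each averages to zero over $s$. Hence both marginals are preserved. By construction $a_{g_\lambda}=a_f+\lambda d=a^*-(1-\lambda)d$. Substitute this into \eqref{eq:loss}.

(ii) The sum $\sum_{i\leq k}\sum_{j\leq l}[g_\lambda(\theta_i,s_j)-f(\theta_i,s_j)]$ vanishes if $k=n$ or $l=m$. Otherwise it equals
\[
-\frac{\lambda}{L}\sum_{j\leq l}f_S(s_j)d(s_j).
\]
If $d$ is strictly increasing, its average over the $l$ lowest signals is below its overall average of zero, so this expression is positive. If $d$ is strictly decreasing, it is negative.
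\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
We have
\[
d(s_2)-d(s_1)=\bigl[f(\theta_2|s_2)-f(\theta_2|s_1)\bigr]\bigl[(\theta_2-\theta_1)-(y(\theta_2)-y(\theta_1))\bigr],
\]
and the first factor is positive because $\mu$ is strictly increasing. The three cases in the statement therefore correspond to $d$ being zero, strictly increasing, and strictly decreasing.

If $d=0$, then by \eqref{eq:loss} the optimal beliefs are those with $a_g=a_f$. With two states the action determines the posterior, so $g=f$. Now let $d\neq0$. The $2\times2$ matrices with zero row and column sums form a line, so $\mathcal G=\{g_\lambda:\lambda\in I\}$ for a compact interval $I$ with $0$ in its interior. By Lemma~\ref{lem}(i), the unique optimum is $\lambda=\min\{1,\max I\}>0$, and Lemma~\ref{lem}(ii) classifies it. The converses hold because the three cases are exhaustive and their conclusions are mutually exclusive.
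\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:calibrated}]
The expected conflict is constant exactly when $d=0$. In that case $f$ attains the upper bound $\bar U$. Otherwise, Lemma~\ref{lem}(i) gives $U(g_\lambda)>U(g_0)=U(f)$ for small $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Since $|d|\leq\bar\alpha$, the belief $g_1$ is feasible and attains $\bar U$. By \eqref{eq:loss}, every optimal agent takes the actions $a^*$, as $g_1$ does. Because $d=\mu-a_f+\bar c$, the two hypotheses say that $d$ is strictly increasing and strictly decreasing, respectively. Apply Lemma~\ref{lem}(ii).
\end{proof}

\section{Extensions}

\subsection{The threshold}\label{app:threshold}

\textbf{A threshold that depends only on $f$.}
Let $M:=\mu(s_m)-\mu(s_1)>0$ and suppose $|d|\leq qM/2$. Since $q\leq1/2$,
\[
L\geq a_f(s_m)-a_f(s_1)\geq M-qM\geq M/2.
\]
Hence $|d|\leq qL$. Proposition~\ref{prop:general} thus holds for every $y$ with $qM/2$ in place of $\bar\alpha$.

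\textbf{Using more states.}
Take any $h:\Theta\to\R$ that sums to zero, has nonpositive partial sums, and satisfies $|h(\theta)|\leq\min_sf(\theta|s)$ and $A:=\sum_\theta h(\theta)y(\theta)>0$. Replace \eqref{eq:belief} by
\[
g_\lambda(\theta|s):=f(\theta|s)+\lambda d(s)h(\theta)/A.
\]
This is nonnegative when $|\lambda d|\leq A$, and part (i) of the lemma is unchanged. In part (ii), the factor $-1/L$ becomes $\sum_{i\leq k}h(\theta_i)/A$, which is nonpositive and is negative for some $k$. So Proposition~\ref{prop:general} also holds with threshold $A$.

The estimates in \citet{espitia} use weights $\phi_k\geq0$ that sum to one. Put $\psi_k:=\phi_k/[y(\theta_{k+1})-y(\theta_k)]$ and $\psi_0=\psi_n=0$. Those estimates certify a threshold $\alpha$ only if $\alpha(\psi_{i-1}+\psi_i)\leq f(\theta_i,s_j)$ for all $i,j$. In that case $h(\theta_i):=\alpha(\psi_{i-1}-\psi_i)$ meets the requirements above, with $A=\alpha$.

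\subsection{Ordered posteriors}\label{app:large}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
The set $\mathcal G$ is convex, $a_g$ is linear in $g$, and \eqref{eq:loss} is strictly concave in $a_g$. All optimal agents therefore take the same actions, and it suffices to find one of the required kind. By Proposition~\ref{prop:calibrated}, no optimal belief equals $f$. Write $p_j:=f_S(s_j)$ and, for $k<n$,
\[
\delta_k:=y(\theta_{k+1})-y(\theta_k)>0,\qquad F_{kj}:=\Pr\nolimits_f[\tilde\theta\leq\theta_k|s_j].
\]

\medskip
\noindent\textbf{Step 1 (a relaxed problem).}
Suppose $d$ is strictly increasing. Consider the compact set of arrays $u\in[0,1]^{(n-1)\times m}$ such that $e:=u-F$ satisfies $\sum_jp_je_{kj}=0$ for each $k$. Define
\[
r_j:=-d(s_j)-\sum_k\delta_ke_{kj}.
\]
The arrays that are weakly increasing in $k$ are exactly the posterior distribution functions of beliefs $g\in\mathcal G$. For them, summation by parts gives $r_j=a_g(s_j)-a^*(s_j)$. Among all arrays that minimize $R:=\sum_jp_jr_j^2$, choose one that minimizes $N:=\sum_{k,j}\delta_kp_je_{kj}^2$.

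For $i\neq j$, the \textit{move} $(k;i\to j)$ subtracts $\varepsilon/(\delta_kp_i)$ from $u_{ki}$ and adds $\varepsilon/(\delta_kp_j)$ to $u_{kj}$. It is available for small $\varepsilon>0$ if $u_{ki}>0$ and $u_{kj}<1$. It changes $R$ at rate $2(r_i-r_j)$ and $N$ at rate $2(e_{kj}-e_{ki})$. Making the two moves $(k;i\to j)$ and $(k';j\to i)$ together leaves $r$ unchanged. The choice of $u$ therefore implies:
\begin{enumerate}
\item[(a)] if $(k;i\to j)$ is available, then $r_i\geq r_j$;
\item[(b)] if $(k';j\to i)$ is also available and $k'\neq k$, then $e_{ki}-e_{kj}\leq e_{k'i}-e_{k'j}$.
\end{enumerate}

\medskip
\noindent\textbf{Step 2 (the array is a belief).}
Suppose $u_{ki}>u_{k+1,i}$. As $F$ increases in $k$, we get $e_{ki}>e_{k+1,i}$. Both rows of $e$ average to zero, so $e_{kj}<e_{k+1,j}$ for some $j$, and hence $u_{kj}<u_{k+1,j}$. The moves $(k;i\to j)$ and $(k+1;j\to i)$ are then available and violate (b). Thus $u$ comes from some $g\in\mathcal G$, which is optimal because it minimizes $R$.

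\medskip
\noindent\textbf{Step 3 (the belief is overconfident).}
Suppose $e_{kj}<0<e_{ki}$ with $j<i$. Then $(k;i\to j)$ is available, so $r_i\geq r_j$ by (a). Since $d(s_i)>d(s_j)$, this forces $e_{k'j}>e_{k'i}$ for some $k'$, necessarily different from $k$. Ordered posteriors give $F_{k'j}\geq F_{k'i}$, so $u_{k'j}>u_{k'i}$. The move $(k';j\to i)$ is therefore available, and (b) is violated.

Hence no negative entry precedes a positive one in any row of $e$. As each row averages to zero, $\sum_{j\leq l}p_je_{kj}\geq0$ for all $k$ and $l$. That is, $g\succeq f$.

\medskip
\noindent\textbf{Step 4 (underconfidence).}
Now suppose $d$ is strictly decreasing. Let $K$ be the set of $g\in\mathcal G$ such that $f\succeq g$, $g$ has ordered posteriors, and $a_g-a^*$ is weakly increasing. This set is compact and contains $f$. Let $g$ maximize $U$ on $K$, and put $r_j:=a_g(s_j)-a^*(s_j)$.

Suppose $r_l<r_{l+1}$ for some $l$. Since $a^*$ is increasing, $a_g(s_l)<a_g(s_{l+1})$. Let $v:=g(\cdot|s_{l+1})-g(\cdot|s_l)$. Add $\varepsilon v/p_l$ to the posterior at $s_l$ and subtract $\varepsilon v/p_{l+1}$ from the posterior at $s_{l+1}$.

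For small $\varepsilon>0$, the marginals are preserved and the posteriors remain ordered. The joint distribution function changes only at $(\theta_k,s_l)$, by $\varepsilon\sum_{i\leq k}v(\theta_i)\leq0$ for each $k$. Finally, $r_l$ and $r_{l+1}$ move toward each other, with their weighted sum fixed. The new belief thus lies in $K$ and has a higher payoff by \eqref{eq:loss}, a contradiction. So $r$ is constant. It has mean zero, so $a_g=a^*$, and $g$ is optimal in $\mathcal G$ with $f\succeq g$.
\end{proof}

\end{document}
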